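\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Regularity of Harmonic Measures]{H\"older regularity of harmonic measures of foliations and transverse dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

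\begin{document}

\begin{abstract}
We prove that if a transversely Lipschitz foliation of a closed manifold, of any codimension, has no invariant transverse measure, then all of its harmonic measures are H\"older regular in the transverse direction. The same bound holds for leafwise Brownian motion started at any point, up to an error which is exponentially small in time. This is the counterpart for foliations of a theorem of Gorodetski, Kleptsyn and Monakov on random diffeomorphisms. We also prove a version for arbitrary compact laminations, strengthening the positive entropy theorem of Ghys, Langevin and Walczak. For transversely conformal foliations, we obtain a sharp lower bound on the correlation dimension of harmonic measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many foliations of compact manifolds carry no holonomy invariant transverse measure. Their ergodic theory is built instead on the harmonic measures of Garnett \cite{Garnett}, which are the stationary measures of Brownian motion along the leaves. These measures always exist, and they are smooth along the leaves. Across the leaves they are often singular, and a basic problem is to decide how strongly they can concentrate. The bound one hopes for is \emph{H\"older regularity}: the plaques through a transverse ball of radius $r$ should have mass at most $Cr^\alpha$, wherever the ball is centered.

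The corresponding problem for random walks on groups is well understood. Guivarc'h \cite{Guivarch} proved H\"older regularity of the stationary measure of a strongly irreducible and proximal product of random matrices with an exponential moment. Gorodetski, Kleptsyn and Monakov \cite{GKM} discovered that neither linearity nor contraction is needed. Under a moment condition, all stationary measures of a random diffeomorphism of a closed manifold are H\"older regular as soon as the maps have no common invariant measure. Monakov \cite{Monakov} obtained log-H\"older bounds under weaker hypotheses, while Goverse and Kleptsyn \cite{GoverseKleptsyn} showed that atoms can appear when the maps are not invertible.

For foliations, two special situations are accessible by known methods. If the foliation is a suspension, the discretization of Lyons and Sullivan \cite{LyonsSullivan} reduces the problem to a random walk. If it is transversely conformal and has no invariant measure, Deroin and Kleptsyn \cite{DeroinKleptsyn} proved that holonomy along Brownian paths contracts exponentially, and a H\"older bound can be extracted from this contraction. A general foliation of codimension at least two has no group to discretize to, and its holonomy may expand some directions while contracting others. In that generality, the entropy theory of Kaimanovich \cite{Kaimanovich} gives information at almost every point. Ghys, Langevin and Walczak \cite{GLW} showed that the geometric entropy is positive when there is no invariant measure. We are not aware of an earlier bound on the mass of every transverse ball.

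In this article, we prove H\"older regularity in every codimension, assuming only that there is no invariant transverse measure. It is not enough to realize Brownian motion as a stochastic flow and apply \cite{GKM}. Doing so bounds the mass of small balls in the ambient manifold, and such a bound already follows from smoothness along the leaves. In fact, the transverse bound becomes false when a drift is added to the Brownian motion (see Example~\ref{ex: drift}).

\subsection*{Statement of Results}

Let $M$ be a compact \textbf{lamination} with leaves of dimension $d$, for instance a foliated closed manifold or a compact saturated subset of one. A function or tensor is \emph{leafwise smooth} if its derivatives of all orders along the leaves exist and are continuous on $M$. The changes of charts are assumed to be leafwise smooth, and we fix a leafwise smooth Riemannian metric on the leaves. The operators $\nabla$, $\dv$ and $\Delta$ act along the leaves.

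We fix a finite regular atlas $U_j^+\cong D^+\times T_j^+$, $1\leq j\leq N$, where $D^+\subset\R^d$ is an open cube and $T_j^+$ is a locally compact metric space (see \cite{CandelConlon}). Thus each chart extends to a neighborhood of its closure, and a plaque of one chart meets at most one plaque of another. The changes of charts have the form
\[ (x,t)\mapsto\big(\chi_{kj}(x,t),\g_{kj}(t)\big). \]
We say that $M$ is \textbf{transversely Lipschitz} if the holonomy maps $\g_{kj}$ are locally Lipschitz. An \textbf{invariant transverse measure} is a family of Radon measures on the $T_j^+$, not all zero, which is preserved by the $\g_{kj}$.

We also fix a smaller cube $D\Subset D^+$ and open sets $T_j\Subset T_j^+$ such that the charts $U_j=D\times T_j$ still cover $M$. For $B\subseteq T_j^+$, we write $[B]=D\times B$.

Let $X_\tau$ be the leafwise Brownian motion with generator $\Delta$, and let $\PP_p$ be its law when $X_0=p$. A probability measure on $M$ is \textbf{harmonic} if it is stationary for this process. Every compact lamination carries a harmonic measure \cite{Garnett,Candel}.

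\subsection*{H\"older Regularity}

Our first result solves the problem described above.

\begin{theorem}\label{thrm: Holder}
Suppose $M$ is a compact, transversely Lipschitz lamination with no invariant transverse measure. Then there exist $C,\alpha>0$ such that for every harmonic measure $m$, every $j$ and every Borel set $B\subseteq T_j$,
\[ m[B]\leq C(\diam B)^\alpha. \]
\end{theorem}

\begin{remark}
The support of a harmonic measure is itself a compact lamination. Hence, on any compact transversely Lipschitz lamination, a harmonic measure is H\"older regular unless its support carries an invariant transverse measure.
\end{remark}

Brownian motion acquires this regularity exponentially fast, no matter where it starts.

\begin{theorem}\label{thrm: Brownian}
Under the hypotheses of Theorem~\ref{thrm: Holder}, there exist $C,\alpha,c>0$ such that for every $p\in M$, every $\tau\geq0$, every $j$ and every Borel set $B\subseteq T_j$,
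\[ \PP_p\big(X_\tau\in[B]\big)\leq C\big((\diam B)^\alpha+e^{-c\tau}\big). \]
\end{theorem}

\begin{corollary}\label{cor: dimension}
Let $M$ and $\alpha$ be as in Theorem~\ref{thrm: Brownian}.
\begin{enumerate}
\item Every non-empty closed saturated set meets some $T_j$ in a set of Hausdorff dimension at least $\alpha$.
\item Let $p\in M$ and $\beta>1/\alpha$, and let $B_n\subseteq T_j$ be balls of radius $n^{-\beta}$ with arbitrary centers. Then, $\PP_p$-almost surely, $X_n\in[B_n]$ for only finitely many integers $n$.
\end{enumerate}
\end{corollary}

\subsection*{Laminations and Entropy}

Both theorems come from a statement which needs no transverse regularity. In it, the size of a set is measured by the time that holonomy needs to make the set large.

Call a plaque $t\in T_j$ of $U_j$ and a plaque of $U_k$ \emph{adjacent} if they intersect. There is $\delta_0>0$ such that $\g_{kj}$ is then defined on the closed $\delta_0$-neighborhood of $t$.

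\begin{definition}\label{defn: separation}
A \textbf{marked set} in the chart $j$ is a pair $(B,t)$, where $B\subseteq T_j^+$ is a Borel set of diameter at most $\delta_0$ and $t\in B\cap T_j$. A \textbf{packing} is a finite family of pairwise disjoint marked sets in one chart.

Let $0<\delta\leq\delta_0$. The \textbf{separation time} $\rho_\delta(B,t)$ is the least number of steps in a chain of adjacent plaques, starting at $t$, along which the holonomy image of $B$ attains diameter greater than $\delta$. It is infinite if there is no such chain, and it is $0$ for every set of diameter greater than $\delta$.
\end{definition}

\begin{theorem}\label{thrm: laminations}
Suppose $M$ is a compact lamination with no invariant transverse measure. Then there exist $C,a,c,\delta>0$ with the following property. For every $p\in M$, every $\tau\geq0$, every integer $R\geq0$ and every packing $\mc P$ all of whose members satisfy $\rho_\delta\geq R$,
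\[ \sum_{(B,t)\in\mc P}\PP_p\big(X_\tau\in[B]\big)^2\leq C\big(e^{-aR}+e^{-c\tau}\big). \]
In particular, $\sum_{(B,t)\in\mc P}m[B]^2\leq Ce^{-aR}$ for every harmonic measure $m$.
\end{theorem}

A Bowen ball of the holonomy pseudogroup, of depth $R$ and radius $\delta/2$, has separation time at least $R$. So every such ball has exponentially small harmonic measure, and exponentially many of them are needed to cover the transversals. This last assertion is the theorem of \cite{GLW} quoted above.

\subsection*{Transversely Conformal Foliations}

When the holonomy is conformal, our method yields a sharp exponent. Set
\begin{equation}\label{eqn: lambda}
\lambda(M)=\sup_V\,\min_M\big(\dv V-|V|^2\big),
\end{equation}
where $V$ ranges over leafwise smooth vector fields tangent to the leaves. This number is positive exactly when there is no invariant transverse measure (Lemma~\ref{lemma: vector field}). Integration by parts shows that it is at most the bottom of the spectrum of every leaf.

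Suppose $M$ is a compact saturated set of a \textbf{transversely conformal} foliation of codimension $q$. This means that the transversals of the foliation are open subsets of $\R^q$ and the $\g_{kj}$ are conformal $C^1$ diffeomorphisms. Foliations of codimension one with $C^1$ holonomy are examples. Choose a leafwise smooth conformal metric on the normal bundle, written $e^{\sigma_j(x,t)}|dt|$ in the chart $j$. The gradients $\nabla\sigma_j$ agree on overlaps and define a vector field $\theta$. The number $L=\max_M|\theta|$ bounds the rate at which holonomy distorts lengths.

For a harmonic measure $m$, let $S(r)$ be the supremum of $\sum_i m[B_i]^2$ over all $j$ and all finite disjoint families of Borel sets $B_i\subseteq T_j$ of diameter at most $r$. The transverse \textbf{correlation dimension} of $m$ is
\[ \dim_2m=\liminf_{r\to0}\frac{\log S(r)}{\log r}\in[0,q]. \]

\begin{theorem}\label{thrm: conformal}
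Suppose $M$ is a compact saturated set of a transversely conformal foliation. Then every harmonic measure $m$ on $M$ satisfies
\[ L\cdot\dim_2m\geq2\sqrt{\lambda(M)}. \]
For every $q\geq1$, equality holds for the weak stable foliation of a closed hyperbolic manifold of dimension $q+1$.
\end{theorem}

The constant $2\sqrt\lambda$ is familiar from the study of a single manifold. It appears in Ledrappier's inequality between entropy and the bottom of the spectrum \cite{Ledrappier}, and in the decay estimate of Li and Wang \cite{LiWang}. Without conformality our exponent is explicit, see \eqref{eqn: choice of a}, but we do not determine the best one.

\subsection*{Outline of the Proofs and Organization of the Paper}

In Section~\ref{section: preliminaries}, we deduce Theorems~\ref{thrm: Holder} and~\ref{thrm: Brownian} and Corollary~\ref{cor: dimension} from Theorem~\ref{thrm: laminations}. We also collect the estimates on the heat kernel that are used later.

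We take from \cite{GKM} the idea that the square of a highly concentrated stationary measure, suitably normalized, is almost invariant. In \cite{GKM} the square is defined by means of a Riesz energy. We use instead a supremum, over all packings, of weighted sums of squared masses. Holonomy carries packings to packings, so no control on the shape of the sets is needed. Moreover, each weighted square is almost a subsolution of a parabolic equation, and this property survives taking suprema.

A supremum is not additive, so it does not define a measure. The main point is that additivity is recovered in the limit when only small sets contribute (Lemma~\ref{lemma: additivity}). If the energy were too large, we would thus obtain a non-zero measure on $M\times\R$ whose mass grows too fast in negative time. This argument is the content of Section~\ref{section: energy}.

Theorems~\ref{thrm: laminations} and~\ref{thrm: conformal} follow from two choices of weights, made in Sections~\ref{section: laminations} and~\ref{section: conformal}. Section~\ref{section: examples} contains two examples concerning the hypotheses, and a question.

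\section{Preliminaries}\label{section: preliminaries}

We take $\delta_0$ so small that the closed $\delta_0$-neighborhood of $\overline{T_j}$ in $T_j^+$ is compact and that, for all $j$ and $k$, the set
\begin{equation}\label{eqn: overlap}
\big\{(x,t')\in U_j^+:\ \dist(t,t')\leq\delta_0\text{ for some }t\text{ with }(x,t)\in\overline{U_j}\cap\overline{U_k}\big\}
\end{equation}
is a compact subset of $U_j^+\cap U_k^+$. The changes of charts are uniformly continuous on these sets. We fix a leafwise smooth partition of unity $\phi_1,\dots,\phi_N$ with $\supp\phi_j\subset U_j$. In a chart, $J(x,t)\,dx$ denotes the Riemannian volume of the plaque $t$, and $\Delta_t$ denotes its Laplacian. The letter $C$ stands for constants which may change from line to line.

\subsection{Reduction to Theorem~\ref{thrm: laminations}}

Suppose $M$ is transversely Lipschitz. Then there is $\Lambda\geq2$ such that one step along a chain of adjacent plaques multiplies the diameter of a marked set by at most $\Lambda$. Let $a,c,\delta$ be given by Theorem~\ref{thrm: laminations}. If $t\in B\subseteq T_j$ and $\diam B\leq r$ with $0<r\leq\delta$, then
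\[ \rho_\delta(B,t)\geq\left\lfloor\frac{\log(\delta/r)}{\log\Lambda}\right\rfloor. \]
Applying Theorem~\ref{thrm: laminations} to the packing with the single member $(B,t)$, we get
\[ \PP_p(X_\tau\in[B])\leq C\big(r^{\alpha}+e^{-c\tau/2}\big),\qquad\alpha=\frac{a}{2\log\Lambda}. \]
For $r>\delta$ this bound is trivial, so Theorem~\ref{thrm: Brownian} follows. If $m$ is harmonic, then
\begin{equation}\label{eqn: stationarity}
m[B]=\int_M\PP_p(X_\tau\in[B])\,dm(p)
\end{equation}
for all $\tau$. Letting $\tau\to\infty$ gives Theorem~\ref{thrm: Holder}, with the same $\alpha$.

\begin{remark}\label{remark: log Holder}
If the maps $\g_{kj}$ are only locally H\"older, then a set of small diameter $r$ has separation time at least a constant multiple of $\log\log(1/r)$. The same argument gives $m[B]\leq C|\log r|^{-\alpha}$ for some $\alpha>0$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor: dimension}}

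A non-empty closed saturated set carries a harmonic measure $m$. For some $j$, the measure $B\mapsto m[B]$ on $T_j$ is non-zero. Part (1) follows from Theorem~\ref{thrm: Holder} and the mass distribution principle. Part (2) follows from Theorem~\ref{thrm: Brownian} and the Borel--Cantelli lemma.

\subsection{Vector fields with positive divergence}

The absence of invariant measures enters only through the following lemma. It is a form of Sullivan's duality \cite{Sullivan}.

\begin{lemma}\label{lemma: vector field}
We have $\lambda(M)>0$ if and only if $M$ has no invariant transverse measure.
\end{lemma}

\begin{proof}
An invariant transverse measure $(\nu_j)$ defines a non-zero measure on $M$, equal to $J\,dx\,d\nu_j$ in the chart $j$. Every divergence has integral zero against this measure, so $\lambda(M)=0$.

Conversely, suppose $\lambda(M)=0$. Then no vector field $V$ has $\dv V>0$ everywhere, since a small multiple of $V$ would make \eqref{eqn: lambda} positive. So the subspace of $C(M)$ consisting of divergences misses the open cone of positive functions. By the Hahn--Banach theorem, some probability measure $\mu$ annihilates all divergences.

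In the chart $j$, apply this to $V=J^{-1}f_1(x)f_2(t)\,\partial/\partial x_i$, where $f_1$ is smooth, $f_2$ is continuous, and both have compact support. We get $\int(\partial_if_1)f_2\,J^{-1}d\mu=0$. Hence $J^{-1}\mu=dx\otimes\nu_j$ for some Radon measure $\nu_j$ on $T_j^+$. Comparing these expressions on overlaps shows that the $\nu_j$ are preserved by holonomy.
\end{proof}

\subsection{Transverse masses}

Let $h(p,p',\tau)$ be the heat kernel of the leaves, extended by zero when $p$ and $p'$ lie on different leaves. The leaves have uniformly bounded geometry. Interior parabolic estimates and Moser's Harnack inequality \cite{Moser} therefore give, for every $r>0$, a constant $C_r$ such that
\begin{equation}\label{eqn: Harnack}
\big(h+|\nabla h|+|\nabla^2h|\big)(p,p',\tau)\leq C_r\,h(p,p'',\tau+s)
\end{equation}
whenever $\tau\geq1$, $1\leq s\leq2$, and $p',p''$ are at distance at most $r$ in a leaf. The derivatives are taken in $p'$.

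Let $m$ be any probability measure on $M$, and let $m_\tau$ be the law of $X_\tau$ when $X_0$ has law $m$. For a Borel set $B\subseteq T_j^+$ and $x\in D$, define
\[ u_B(x,\tau)=\int_M\sum_{t\in B}h\big(p,(x,t),\tau\big)\,dm(p). \]
The inner sum has countably many non-zero terms. It is the continuous density of the projection to $D$ of the measure $J^{-1}\mathbf 1_{[B]}\,\PP_p(X_\tau\in\cdot)$, so it is Borel in $p$. One should think of $u_B(x,\tau)$ as the transverse mass that $m_\tau$ gives to $\{x\}\times B$.

\begin{lemma}\label{lemma: masses}
The following hold for all marked sets $(B,t)$, all $x,y\in D$, all $\tau\geq1$ and all $1\leq s\leq2$, with constants independent of $m$.
\begin{enumerate}
\item $u_B(x,\tau)\leq C\,m_{\tau+1}[B]$ and $m_\tau[B]\leq C\int_Du_B(x',\tau)\,dx'$.
\item $u_B$ is of class $C^2$ in $x$ and $C^1$ in $\tau$, and
\[ \big(u_B+|\partial_xu_B|+|\partial_x^2u_B|+|\partial_\tau u_B|\big)(x,\tau)\leq C\,u_B(y,\tau+s). \]
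\item For every $\e>0$ there is $\delta>0$ such that, if $B$ lies within distance $\delta$ of $t_*\in T_j$, then
\[ \big|(\Delta_{t_*}-\partial_\tau)u_B(x,\tau)\big|\leq\e\,u_B(x,\tau+1). \]
\item Suppose $(x,t)\in U_j\cap U_k$ and write $\g=\g_{kj}$. Then $u_B(x,\tau)\leq C\,u_{\g B}(y,\tau+s)$. If also $|\chi_{kj}(x,t')-y|\leq\e$ for all $t'\in B$, then
\[ |u_B(x,\tau)-u_{\g B}(y,\tau)|\leq C\e\,u_{\g B}(y,\tau+1). \]
\end{enumerate}
\end{lemma}

\begin{proof}
All the inequalities can be summed over plaques and integrated in $p$. So it suffices to check them when $m$ is a Dirac mass and $B$ is a single point $t'$. The differentiability in (2) then follows by dominated convergence.

The plaques of the charts $U_j^+$ have bounded diameter, and their metrics are uniformly comparable to the Euclidean metric, with bounded derivatives. Parts (1) and (2) therefore follow from \eqref{eqn: Harnack} and the heat equation. For (3), we have $(\Delta_{t_*}-\partial_\tau)h=(\Delta_{t_*}-\Delta_{t'})h$ on the plaque $t'$, and the coefficients of $\Delta_t$ are uniformly continuous in $t$. For (4), the point $(x,t')$ has coordinates $(\chi_{kj}(x,t'),\g t')$ in $U_k^+$. We apply \eqref{eqn: Harnack} to $h$ at this point, and to $\nabla h$ along the segment joining it to $(y,\g t')$.
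\end{proof}

We note two consequences. By (1), every packing $\mc P$ satisfies
\begin{equation}\label{eqn: trivial bound}
\sum_{(B,t)\in\mc P}u_B(x,\tau)^2\leq C\qquad(x\in D,\ \tau\geq1).
\end{equation}
If $m$ is harmonic, then (1) and (2) give
\begin{equation}\label{eqn: harmonic comparison}
C^{-1}m[B]\leq u_B(x,\tau)\leq C\,m[B]\qquad(x\in D,\ \tau\geq2).
\end{equation}

\section{Packing Energies and Their Limits}\label{section: energy}

This section contains an abstract result on weighted sums of squares, from which the remaining theorems will be derived.

A \textbf{weight} $w$ assigns to each marked set $(B,t)$, in each chart, a positive smooth function $w_{B,t}$ on $D$. The \textbf{energy} of a probability measure $m$ at time $\tau$ is
\[ \mc E_w(m,\tau)=\sup_{x\in D}\ \sup_{\mc P}\sum_{(B,t)\in\mc P}w_{B,t}(x)\,u_B(x,\tau)^2, \]
where $\mc P$ ranges over the packings in all charts. Everything in this section applies equally if one-point sets are excluded from the class of marked sets.

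For a vector field $V$ and a positive function $w$ on a plaque, put
\begin{equation}\label{eqn: Phi}
\Phi(V,w)=2\big(\dv V-|V|^2\big)-2\langle V,\nabla\log w\rangle-|\nabla\log w|^2+\Delta\log w.
\end{equation}

\begin{definition}\label{defn: admissible}
A sequence of weights $(w^n)$ is \textbf{admissible with margin} $b>0$ if it has the following properties.
\begin{enumerate}
\item[(W1)] The first and second derivatives of the functions $\log w^n_{B,t}$ are uniformly bounded.
\item[(W2)] For every $\delta>0$, the supremum of $w^n_{B,t}(x)$ over $x\in D$ and over marked sets with $\diam B\geq\delta$ tends to $0$ as $n\to\infty$.
\item[(W3)] For every $\e>0$ there is $\delta>0$ such that, if $(x,t)\in U_j\cap U_k$ and $\diam B\leq\delta$, then for all $n$,
\[ \big|\log w^n_{\g_{kj}B,\g_{kj}t}(\chi_{kj}(x,t))-\log w^n_{B,t}(x)\big|\leq\e. \]
\item[(W4)] There is a leafwise smooth vector field $V$ on $M$ such that $\Phi(V,w^n_{B,t})\geq b$ on the plaque $t$, for all $n$ and all $(B,t)$.
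\end{enumerate}
\end{definition}

\begin{theorem}\label{thrm: energy}
Let $(w^n)$ be admissible with margin $b$, let $m^n$ be probability measures on $M$, and let $\tau_n\to\infty$. Put $E_n(s)=\mc E_{w^n}(m^n,\tau_n+s)$. Suppose there are $C>0$ and $0\leq c<b$ such that
\begin{equation}\label{eqn: growth}
E_n(s)\leq C\max\{1,e^{-cs}\}\qquad\text{whenever }\tau_n+s\geq2.
\end{equation}
Then $E_n(0)\to0$.
\end{theorem}

The proof is completed in Section~\ref{section: proof of energy}. We argue by contradiction. After passing to a subsequence, we assume for the rest of this section that
\begin{equation}\label{eqn: contrary}
E_n(0)\geq\e_0>0\qquad\text{for all }n.
\end{equation}
We fix a non-principal ultrafilter $\omega$ on the positive integers. With $u_B$ computed from $m^n$, write
\[ e^n_{B,t}(x,s)=w^n_{B,t}(x)\,u_B(x,\tau_n+s)^2. \]
By Lemma~\ref{lemma: masses}(2),
\begin{equation}\label{eqn: time shift}
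e^n_{B,t}(x,s)\leq C\,e^n_{B,t}(x,s+1).
\end{equation}
By (W2) and \eqref{eqn: trivial bound}, large sets are negligible: for every $\delta>0$,
\begin{equation}\label{eqn: negligible}
\sum_{(B,t)\in\mc P,\ \diam B\geq\delta}e^n_{B,t}(x,s)\longrightarrow0\qquad(n\to\infty),
\end{equation}
uniformly in $x$, $s$ and $\mc P$.

\subsection{Construction of a Limit Measure}

Fix a chart $j$. For a non-negative function $\psi\in C_c(T_j)$, let
\[ Q_n(x,s;\psi)=\sup_{\mc P}\sum_{(B,t)\in\mc P}\psi(t)\,e^n_{B,t}(x,s)\leq\|\psi\|_\infty E_n(s), \]
where $\mc P$ ranges over the packings in the chart $j$. For a non-negative $f\in C_c(U_j\times\R)$, let
\[ I_j(f)=\lim_\omega\int_\R\int_DQ_n\big(x,s;f(x,\cdot,s)J(x,\cdot)\big)\,dx\,ds. \]
The integrand is lower semicontinuous, and the limit is finite by \eqref{eqn: growth}.

\begin{lemma}\label{lemma: additivity}
For non-negative $f_1,f_2\in C_c(U_j\times\R)$, we have $I_j(f_1+f_2)=I_j(f_1)+I_j(f_2)$.
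\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. For the other one, fix $0<\eta<1$. Let $(x,s)$ range over a compact set outside of which $f_1$ and $f_2$ vanish, and write $\psi_i=f_i(x,\cdot,s)J(x,\cdot)$, extended by zero to $T_j^+$. There is $\delta>0$, independent of $(x,s)$, such that both $\psi_i$ oscillate by at most $\eta^2$ on marked sets of diameter at most $\delta$. Let $\mc P_1$ and $\mc P_2$ be packings made of such sets. We abbreviate $e^n_{B,t}(x,s)$ to $e_{B,t}$.

Cut $\R^2$ into squares of side $\eta$, and call the preimages of the squares under $(\psi_1,\psi_2)$ \emph{cells}. If the grid is translated uniformly at random, a given member of $\mc P_i$ fails to lie in a single cell with probability at most $2\eta$. We can therefore choose the grid so that the members of $\mc P_1$ and $\mc P_2$ which fail to do so have total mass $\sum e_{B,t}\leq4\eta E_n(s)$.

For a non-empty cell $A$, let $M_i(A)$ be the sum of $e_{B,t}$ over the members of $\mc P_i$ contained in $A$, and let $c_i(A)=\inf_A\psi_i$. The members contained in $A$ contribute at most
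\[ \sum_{i=1}^2\big(c_i(A)+\eta\big)M_i(A)\leq\big(c_1(A)+c_2(A)\big)\max_iM_i(A)+\eta\big(M_1(A)+M_2(A)\big) \]
to $\sum_i\sum_{\mc P_i}\psi_i(t)e_{B,t}$. In each cell, keep the members of the packing for which $M_i(A)$ is larger. Since the cells are disjoint, the members that are kept form a packing. Summing over the cells, we obtain
\[ \sum_{i=1}^2\sum_{(B,t)\in\mc P_i}\psi_i(t)\,e_{B,t}\leq Q_n(x,s;\psi_1+\psi_2)+C\eta E_n(s), \]
where $C$ depends only on $f_1$ and $f_2$. Take the supremum over $\mc P_1$ and $\mc P_2$, integrate, and use \eqref{eqn: negligible} and \eqref{eqn: growth}. This gives $I_j(f_1)+I_j(f_2)\leq I_j(f_1+f_2)+C\eta$, and $\eta$ is arbitrary.
\end{proof}

The functional $I_j$ is positively homogeneous and additive, so it is integration against a Radon measure $\Theta_j$ on $U_j\times\R$. By \eqref{eqn: growth},
\begin{equation}\label{eqn: mass bound}
\Theta_j\big(U_j\times[s,s+1]\big)\leq C\max\{1,e^{-cs}\}\qquad(s\in\R).
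\end{equation}

\subsection{Change of Charts}

For a function $F$ which depends on time, we write $F^-(\cdot,s)=F(\cdot,s-1)$.

\begin{lemma}\label{lemma: gluing}
The measures $\Theta_j$ and $\Theta_k$ agree on $(U_j\cap U_k)\times\R$.
\end{lemma}

\begin{proof}
Write $\g=\g_{kj}$ and $\chi=\chi_{kj}$, and let $J_j,J_k$ be the volume densities in the two charts. Let $f$ and $F$ be non-negative functions in $C_c((U_j\cap U_k)\times\R)$, with $F=1$ on a neighborhood of $\supp f$. Fix $0<\e<1$, and let $\delta>0$ be small in terms of $\e$, $f$ and $F$. Choose finitely many non-negative functions $\beta\in C_c(T_j)$, with supports of diameter at most $\delta$, whose sum is at most $1$ everywhere and equals $1$ on the projection of $\supp f$. We regard them also as functions on $U_j\times\R$.

Fix one of these functions $\beta$ and a point $t_*\in\supp\beta$. On the open set of those $x$ with $(x,t_*)\in U_j\cap U_k$, the map $x\mapsto y=\chi(x,t_*)$ is a diffeomorphism onto an open subset of $D$, and
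\[ J_j(x,t_*)=J_k(y,\g t_*)\,|\det\partial y/\partial x|. \]
Suppose that $\diam B\leq\delta$ and $f(x,t,s)\beta(t)\neq0$. Since $\delta$ is small, $y$ is defined, $(\g B,\g t)$ is a marked set, and $|\chi(x,t')-y|\leq\e$ for all $t'\in B$. Reading $(y,\g t,s)$ in the chart $k$, we also have
\begin{gather*}
F(y,\g t,s)=1,\qquad f(x,t,s)\leq f(y,\g t,s)+\e,\\
J_j(x,t)\leq(1+\e)\,J_k(y,\g t)\,|\det\partial y/\partial x|.
\end{gather*}
By (W1) and (W3), $w^n_{B,t}(x)\leq(1+C\e)\,w^n_{\g B,\g t}(y)$. Combining these estimates with Lemma~\ref{lemma: masses}(4) and \eqref{eqn: time shift}, we get
\begin{multline*}
f(x,t,s)\,J_j(x,t)\,e^n_{B,t}(x,s)\\
\leq\Big(f(y,\g t,s)\,e^n_{\g B,\g t}(y,s)+C\e\,F(y,\g t,s)\,e^n_{\g B,\g t}(y,s+1)\Big)J_k(y,\g t)\,\Big|\det\frac{\partial y}{\partial x}\Big|,
\end{multline*}
where $C$ does not depend on $\e$ or $\beta$.

The map $\g$ is injective, so it sends a packing made of such sets to a packing in the chart $k$. Multiply the last inequality by $\beta(t)$, sum over a packing, take the supremum and integrate. In view of \eqref{eqn: negligible}, the limit of the resulting inequality is
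\[ \Theta_j(f\beta)\leq\Theta_k(f\beta)+C\e\,\Theta_k(F^-\beta). \]
Summing over $\beta$ gives $\Theta_j(f)\leq\Theta_k(f)+C\e\,\Theta_k(F^-)$. We let $\e\to0$ and then exchange $j$ and $k$.
\end{proof}

Hence the $\Theta_j$ are the restrictions of a single Radon measure $\Theta$ on $M\times\R$.

\begin{lemma}\label{lemma: nonzero}
The measure $\Theta$ is non-zero.
\end{lemma}

\begin{proof}
Let $\delta$ be given by (W3) with $\e=1$, and small enough that the images appearing there are marked sets. By \eqref{eqn: contrary} and \eqref{eqn: negligible}, for large $n$ there are $x_n\in D$ and a packing in some chart $j$, made of sets of diameter at most $\delta$, with $\sum e^n_{B,t}(x_n,0)\geq\e_0/2$. Each point $(x_n,t)$ lies in the support of some $\phi_k$. Keeping only the members which correspond to a suitable $k$, we retain a sum of at least $\e_0/(2N)$. The pair $(j,k)$ is constant for $n$ in a set belonging to $\omega$.

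The images of these members under $\g=\g_{kj}$ form a packing in the chart $k$. Its marked points lie in the projection $T'$ of $\supp\phi_k$, which is a compact subset of $T_k$. By (W1), (W3) and Lemma~\ref{lemma: masses}(4),
\[ e^n_{B,t}(x_n,0)\leq C\,e^n_{\g B,\g t}(y,s)\qquad(y\in D,\ 1\leq s\leq2). \]
Thus, if $\psi\in C_c(T_k)$ is non-negative and equals $1$ on $T'$, then $Q_n(y,s;\psi)\geq\e_0/(2NC)$ on $D\times[1,2]$. It follows that $\Theta_k\neq0$.
\end{proof}

\subsection{A Differential Inequality}

We begin with two elementary facts. Let $w>0$ be a function on a Riemannian manifold, let $V$ be a vector field, and let $u$ be a function which also depends on a time $s$. Write $\zeta=\nabla\log w$. Then
\begin{align*}
\Delta(wu^2)&=w\Big(2|\nabla u|^2+2u\Delta u+4u\langle\nabla u,\zeta\rangle+u^2\big(|\zeta|^2+\Delta\log w\big)\Big),\\
2\dv(wu^2V)&=w\Big(2u^2\dv V+4u\langle\nabla u,V\rangle+2u^2\langle\zeta,V\rangle\Big).
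\end{align*}
Adding these and completing the square, we see that $e=wu^2$ satisfies
\begin{equation}\label{eqn: identity}
\Delta e+2\dv(eV)-\partial_se=2w\big|\nabla u+u(\zeta+V)\big|^2+\Phi(V,w)\,e+2wu\,(\Delta u-\partial_su).
\end{equation}
The second fact is that a supremum of subsolutions is a subsolution.

\begin{lemma}\label{lemma: supremum}
Fix a smooth metric and a smooth vector field $V$ on $D$, and an open interval $I$. Let $\mc G$ be a locally bounded family of functions on $D\times I$, of class $C^2$ in $x$ and $C^1$ in $s$, and let $H$ be a locally bounded Borel function. If every $G\in\mc G$ satisfies
\[ \Delta G+2\dv(GV)-\partial_sG-bG\geq-H, \]
then $\sup\mc G$ satisfies the same inequality in the sense of distributions.
\end{lemma}

\begin{proof}
The supremum of a family of continuous functions on $D\times I$ is the supremum of a countable subfamily. By dominated convergence, it suffices to treat a finite family $G_1,\dots,G_l$. Let
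\[ \mc D=\Delta+2\langle V,\nabla\,\cdot\,\rangle-\partial_s,\qquad G^\kappa=\frac1\kappa\log\sum_ie^{\kappa G_i},\qquad\pi_i=\frac{e^{\kappa G_i}}{\sum_{i'}e^{\kappa G_{i'}}}. \]
Since $G^\kappa$ is a convex function of $(G_1,\dots,G_l)$ with partial derivatives $\pi_i$,
\[ \mc DG^\kappa\geq\sum_i\pi_i\,\mc DG_i\geq(b-2\dv V)\sum_i\pi_iG_i-H. \]
As $\kappa\to\infty$, both $G^\kappa$ and $\sum_i\pi_iG_i$ converge uniformly to $\max_iG_i$.
\end{proof}

Now let $V$ be the vector field in (W4), and put
\[ \mc Mf=\partial_sf+\Delta f-2\langle V,\nabla f\rangle-bf. \]

\begin{lemma}\label{lemma: inequality}
If $f\in C_c(U_j\times\R)$ is non-negative and smooth in $(x,s)$, with continuous derivatives, then $\Theta(\mc Mf)\geq0$.
\end{lemma}

\begin{proof}
Choose a non-negative $F\in C_c(D\times\R)$ which equals $1$ on the projection of $\supp f$ to $D\times\R$. Fix $\e>0$, let $\delta>0$ be small in terms of $\e$ and $f$, and choose functions $\beta\in C_c(T_j)$ as in the proof of Lemma~\ref{lemma: gluing}. Fix one of them and a point $t_*\in\supp\beta$. A subscript $*$ means that the metric, or a function or vector field on $U_j$, is evaluated on the plaque $t_*$.

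Let $(B,t)$ be a marked set with $\diam B\leq\delta$ and $\beta(t)\neq0$. Then $B$ lies within distance $2\delta$ of $t_*$. By (W1), (W4) and uniform continuity, $\Phi_*(V_*,w^n_{B,t})\geq b-\e$. We apply \eqref{eqn: identity} in the metric of the plaque $t_*$, drop the square, and use Lemma~\ref{lemma: masses}(3) and \eqref{eqn: time shift}. This shows that $e=e^n_{B,t}$ satisfies
\begin{equation}\label{eqn: subsolution}
\Delta_*e+2\dv_*(eV_*)-\partial_se-be\geq-C\e\,e(x,s+1).
\end{equation}

Let $G_n(x,s)$ be defined like $Q_n(x,s;\beta)$, using only packings made of sets of diameter at most $\delta$. For every such packing, the function $\sum\beta(t)e^n_{B,t}$ satisfies \eqref{eqn: subsolution} with the right side replaced by $-C\e\,G_n(x,s+1)$. By Lemma~\ref{lemma: supremum}, so does $G_n$ in the sense of distributions. Testing against $f_*J_*\,dx\,ds$, we obtain for large $n$
\begin{equation}\label{eqn: tested}
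\iint G_n\,(\mc Mf)_*\,J_*\,dx\,ds\geq-C\e\iint G_n\,F^-\,dx\,ds.
\end{equation}

For every $\xi\in C_c(D\times\R)$ we have
\[ \lim_\omega\iint G_n\,\xi\,dx\,ds=\Theta(\xi\beta/J). \]
Indeed, for $\xi\geq0$ this follows from \eqref{eqn: negligible} and the definition of $I_j$, and both sides are linear in $\xi$. Moreover, since $\delta$ is small, $|(\mc Mf)_*J_*/J-\mc Mf|\leq\e F$ wherever $\beta\neq0$. So the limit of \eqref{eqn: tested} gives
\[ \Theta(\beta\,\mc Mf)\geq-C\e\,\Theta\big(\beta(F+F^-)\big), \]
where $C$ does not depend on $\e$ or $\beta$. Summing over $\beta$, we get $\Theta(\mc Mf)\geq-C\e\,\Theta_j(F+F^-)$. The last integral is finite by \eqref{eqn: mass bound}, and we let $\e\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm: energy}}\label{section: proof of energy}

Let $z$ be the projection of $\Theta$ to $\R$. It is a non-zero Radon measure by Lemma~\ref{lemma: nonzero} and \eqref{eqn: mass bound}. Given a non-negative $\xi\in C_c^\infty(\R)$, apply Lemma~\ref{lemma: inequality} to $f=\phi_j\,e^{bs}\xi(s)$ and sum over $j$. Since $\sum_j\phi_j=1$ and $\mc M(e^{bs}\xi)=e^{bs}\xi'$, we get
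\[ \int_\R\xi'(s)\,e^{bs}\,dz(s)\geq0. \]
Thus the measure $e^{bs}dz$ has a non-increasing density. As it is non-zero, this density is bounded below by a positive constant on some half-line $(-\infty,s_0]$. Hence $z([s,s+1])\geq C^{-1}e^{-bs}$ for all $s\leq s_0-1$. Since $b>c\geq0$, this contradicts \eqref{eqn: mass bound} as $s\to-\infty$. \qed

\section{Decay of Mass in Terms of the Separation Time}\label{section: laminations}

Here we prove Theorem~\ref{thrm: laminations}. Throughout the section, $M$ has no invariant transverse measure.

\subsection{Choice of Weights}

By Lemma~\ref{lemma: vector field}, there are a vector field $V$ and a number $\lambda_V>0$ with $\dv V-|V|^2\geq\lambda_V$. Let
\[ K_1=\max_M\sum_k|\nabla\phi_k|,\qquad K_2=\max_M\sum_k|\Delta\phi_k|. \]
We fix any $a>0$ and $c>0$ such that
\begin{equation}\label{eqn: choice of a}
b:=2\lambda_V-2aK_1\|V\|_\infty-a^2K_1^2-aK_2>c.
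\end{equation}

Given $0<\delta\leq\delta_0$ and an integer $R\geq0$, write $\rho=\min\{\rho_\delta,R\}$. A chain of plaques can be extended by one step at its beginning, and $\g_{jk}$ is the inverse of $\g_{kj}$. So, whenever the plaque $t$ of $U_j$ meets $U_k$,
\begin{equation}\label{eqn: one step}
|\rho(\g_{kj}B,\g_{kj}t)-\rho(B,t)|\leq1.
\end{equation}
For a marked set in the chart $j$, define
\[ \tilde\rho_{B,t}(x)=\sum_k\phi_k(x,t)\,\rho(\g_{kj}B,\g_{kj}t),\qquad w^{\delta,R}_{B,t}=\exp(a\tilde\rho_{B,t}), \]
where the sum is over those $k$ for which the plaque $t$ meets $U_k$.

\begin{lemma}\label{lemma: weights}
The weights $w^{\delta,R}$ satisfy \emph{(W1)}, \emph{(W3)} and \emph{(W4)}, with margin $b$, uniformly in $\delta$ and $R$. Moreover, $\tilde\rho_{B,t}\leq R$ and $|\tilde\rho_{B,t}-\rho(B,t)|\leq1$.
\end{lemma}

\begin{proof}
By \eqref{eqn: one step}, we can write $\tilde\rho_{B,t}=\rho(B,t)+\sum_kc_k\,\phi_k(\cdot,t)$ with constants $|c_k|\leq1$. This gives (W1) and the bound on $|\tilde\rho_{B,t}-\rho(B,t)|$, while $\tilde\rho_{B,t}\leq R$ is clear. It also gives $|\nabla\tilde\rho_{B,t}|\leq K_1$ and $|\Delta\tilde\rho_{B,t}|\leq K_2$ on the plaque $t$. So (W4) follows from \eqref{eqn: Phi} and \eqref{eqn: choice of a}.

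For (W3), let $(x,t)\in U_j\cap U_k$, and let $B$ be so small that $\diam\g_{kj}B\leq\delta_0$. If $\phi_l(x,t)\neq0$, then $\{x\}\times B\subset U_k^+\cap U_l^+$ by \eqref{eqn: overlap}. Hence $\g_{lk}\circ\g_{kj}=\g_{lj}$ on $B$, and the two values compared in (W3) are equal.
\end{proof}

\subsection{A Bound for the Energy}

Write $\mc E^{\delta,R}(p,\tau)$ for the energy at time $\tau$ of the Dirac mass at $p$, with respect to $w^{\delta,R}$. By \eqref{eqn: trivial bound},
\begin{equation}\label{eqn: a priori}
\mc E^{\delta,R}(p,\tau)\leq Ce^{aR}\qquad(\tau\geq1).
\end{equation}

\begin{lemma}\label{lemma: energy bound}
There exist $\delta,C>0$ such that for all $p\in M$, $R\geq0$ and $\tau\geq2$,
\[ \mc E^{\delta,R}(p,\tau)\leq C\big(1+e^{aR-c\tau}\big). \]
\end{lemma}

\begin{proof}
Suppose not, and let $\delta_n=\delta_0/n$. Then there are $p_n$ and $R_n$ such that
\[ A_n:=\sup_{\tau\geq2}\frac{\mc E^{\delta_n,R_n}(p_n,\tau)}{1+e^{aR_n-c\tau}}\geq n. \]
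Each $A_n$ is finite by \eqref{eqn: a priori}. Choose $\tau_n\geq2$ at which the ratio is at least $A_n/2$. By \eqref{eqn: a priori} the ratio is at most $Ce^{c\tau_n}$, so $\tau_n\to\infty$. Let
\[ Z_n=\mc E^{\delta_n,R_n}(p_n,\tau_n)\geq n/2,\qquad w^n=w^{\delta_n,R_n}/Z_n. \]
A marked set of diameter greater than $\delta_n$ has separation time $0$, so its weight $w^n$ is at most $e^a/Z_n$. Thus (W2) holds. By Lemma~\ref{lemma: weights}, the sequence $(w^n)$ is admissible with margin $b$.

Let $m^n$ be the Dirac mass at $p_n$. In the notation of Theorem~\ref{thrm: energy}, we have $E_n(0)=1$ and
\[ E_n(s)\leq2\,\frac{1+e^{aR_n-c\tau_n-cs}}{1+e^{aR_n-c\tau_n}}\leq2\max\{1,e^{-cs}\}\qquad(\tau_n+s\geq2). \]
This contradicts that theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm: laminations}}

Let $\delta$ be given by Lemma~\ref{lemma: energy bound}. The sum to be estimated is at most $1$, so we may assume that $\tau\geq2$. Every member of $\mc P$ has weight $w^{\delta,R}\geq e^{a(R-1)}$ by Lemma~\ref{lemma: weights}. Using Lemma~\ref{lemma: masses}(1) and the Cauchy--Schwarz inequality, we obtain
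\begin{align*}
\sum_{(B,t)\in\mc P}\PP_p(X_\tau\in[B])^2&\leq C\int_D\sum_{(B,t)\in\mc P}u_B(x,\tau)^2\,dx\\
&\leq Ce^{-aR}\,\mc E^{\delta,R}(p,\tau)\leq C\big(e^{-aR}+e^{-c\tau}\big).
\end{align*}
The statement on harmonic measures follows from \eqref{eqn: stationarity} and Jensen's inequality by letting $\tau\to\infty$. \qed

\section{Correlation Dimension in the Conformal Case}\label{section: conformal}

In this section we prove Theorem~\ref{thrm: conformal}. Conformal holonomy rescales all small sets near a point by almost the same factor. As a result, the logarithmic gradient of a power of the diameter is a vector field on $M$, and it can be absorbed into $V$.

\subsection{Proof of the Inequality}

We may assume that $\lambda(M)>0$. By Lemma~\ref{lemma: vector field}, Theorem~\ref{thrm: Holder} applies to $m$. In particular, one-point sets carry no mass, and we exclude them from the class of marked sets.

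Let $S^+(r)$ be the supremum of $\sum m[B]^2$ over packings made of sets of diameter at most $r$, and put
\[ \alpha_0=\liminf_{r\to0}\frac{\log S^+(r)}{\log r}. \]
Since $S\leq S^+$ for small $r$, we have $\alpha_0\leq\dim_2m\leq q$. Theorem~\ref{thrm: laminations} and the lower bound on separation times in Section~\ref{section: preliminaries} show that $\alpha_0>0$.

Suppose, for a contradiction, that $\alpha_0L<2\sqrt{\lambda(M)}$. Then there are a vector field $W$ and a number $b>0$ such that
\begin{equation}\label{eqn: W}
2\big(\dv W-|W|^2\big)-\tfrac12\alpha_0^2|\theta|^2\geq2b\qquad\text{on }M.
\end{equation}

As in Patterson's construction \cite{Patterson}, we work near the critical exponent. Let $0<\eta<\alpha_0$ be small, and define
\[ \Psi_n(r)=r^{-(\alpha_0-\eta)}\Big(r+\frac1n\Big)^{-2\eta},\qquad Z_n=\sup_{\mc P}\sum_{(B,t)\in\mc P}\Psi_n(\diam B)\,m[B]^2. \]
Grouping the members of a packing according to the dyadic size of their diameters, and using $S^+(r)\leq Cr^{\alpha_0-\eta/2}$, we see that $Z_n$ is finite. The sequence $Z_n$ is increasing, and its limit is at least $\limsup_{r\to0}r^{-\alpha_0-\eta}S^+(r)=\infty$. For a marked set in the chart $j$, let
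\[ w^n_{B,t}(x)=Z_n^{-1}\,\Psi_n\big(e^{\sigma_j(x,t)}\diam B\big). \]

We claim that this sequence is admissible with margin $b$ if $\eta$ is small enough. Property (W2) holds because $Z_n\to\infty$. The function $v\mapsto\log\Psi_n(e^v)$ has first derivative within $\eta$ of $-\alpha_0$ and second derivative at most $\eta$ in absolute value. This gives (W1), together with
\begin{equation}\label{eqn: conformal derivatives}
\nabla\log w^n_{B,t}=-\alpha_0\theta+O(\eta),\qquad\Delta\log w^n_{B,t}=-\alpha_0\dv\theta+O(\eta)
\end{equation}
on the plaque $t$, uniformly in $n$ and $(B,t)$.

Since $\g_{kj}$ is conformal and $C^1$, we have $\diam\g_{kj}B=(1+o(1))\,|\g_{kj}'(t)|\diam B$ uniformly as $\diam B\to0$. Also $\sigma_j=\sigma_k+\log|\g_{kj}'|$ on the overlap. These two facts give (W3).

Finally, take $V=W+\frac12\alpha_0\theta$. Writing $\zeta=\nabla\log w$, we can rearrange \eqref{eqn: Phi} as
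\[ \Phi(V,w)=2\dv V+\Delta\log w-2\big|V+\tfrac12\zeta\big|^2-\tfrac12|\zeta|^2. \]
By \eqref{eqn: conformal derivatives} and \eqref{eqn: W},
\[ \Phi(V,w^n_{B,t})=2\big(\dv W-|W|^2\big)-\tfrac12\alpha_0^2|\theta|^2+O(\eta)\geq b \]
once $\eta$ is small. This is (W4), and the claim follows.

By \eqref{eqn: harmonic comparison} and the boundedness of the $\sigma_j$ on $U_j$, we have $C^{-1}\leq\mc E_{w^n}(m,\tau)\leq C$ for all $n$ and all $\tau\geq2$. This contradicts Theorem~\ref{thrm: energy}, applied with $m^n=m$, $\tau_n=n$ and $c=0$. Hence $L\dim_2m\geq L\alpha_0\geq2\sqrt{\lambda(M)}$.

\subsection{The Case of Equality}

Let $\Gamma\backslash\mathbb H^{q+1}$ be a closed hyperbolic manifold. Its unit tangent bundle is $M=\Gamma\backslash(\mathbb H^{q+1}\times S^q)$, and the weak stable leaves are the images of the sets $\mathbb H^{q+1}\times\{\xi\}$. Give $\{x\}\times S^q$ the visual metric seen from $x$.

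In the upper half-space model with $\xi=\infty$ and height $y$, we then have $\theta=\nabla\log y$. So $|\theta|=1$ and $\dv\theta=-q$. The field $V=-\frac q2\theta$ satisfies $\dv V-|V|^2=q^2/4$. Therefore, for every harmonic measure $m$,
\[ q\geq L\dim_2m\geq2\sqrt{\lambda(M)}\geq q. \]
This completes the proof of Theorem~\ref{thrm: conformal}. \qed

\section{Two Examples and a Question}\label{section: examples}

The normalized volume of a compact leaf is a harmonic measure with a transverse atom, so the hypothesis on invariant measures cannot simply be dropped. The next two examples show that the choice of the diffusion and the Lipschitz condition also matter.

\begin{example}\label{ex: drift}
Consider the weak stable foliation of a closed hyperbolic surface. It has no invariant transverse measure, since $\lambda(M)=1/4$. Replace $\Delta$ by $\Delta+2\theta$, where $\theta=y\,\partial_y$ as above.

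The leaf of a closed geodesic is the quotient of the upper half-plane by a dilation. In the coordinates $v=x/y$ and $y$, its area form is $dv\,dy/y$. For a function $f(v)$ we have
\[ \Delta f=\big((1+v^2)f'\big)',\qquad\dv(f\theta)=-(vf)'. \]
So $f=(1+v^2)^{-1}$ is an integrable solution of the adjoint equation $\Delta f-2\dv(f\theta)=0$. The diffusion with drift thus has a stationary probability measure carried by a single leaf, and Theorem~\ref{thrm: Holder} fails for it.
\end{example}

\begin{example}
Map the fundamental group of a closed surface of genus two onto the free group $F_2$, and suspend the action of $F_2$ on its boundary. The resulting lamination has no invariant transverse measure. Declare two boundary points to be at distance $\exp(-2^n)$ when their longest common prefix has length $n$. The holonomy maps are then H\"older.

The transversal is covered by $4\cdot3^{n-1}$ sets of diameter $r=\exp(-2^n)$. For any harmonic measure, one of these sets has mass at least a constant multiple of $|\log r|^{-\log3/\log2}$. Hence the logarithmic bound of Remark~\ref{remark: log Holder} can be improved only in the value of its exponent.
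\end{example}

For a foliation with $C^1$ holonomy which is not conformal, one can still define $L$ as the largest rate at which holonomy distorts a leafwise smooth metric on the normal bundle. The rate at which a small set shrinks now depends on its shape, so the last term in \eqref{eqn: Phi} can no longer be absorbed into $V$. Our argument gives $\dim_2m>0$ whenever $\lambda(M)>0$, but it leaves the following open.

\begin{question}
Does the inequality $L\cdot\dim_2m\geq2\sqrt{\lambda(M)}$ hold without the assumption of conformality?
\end{question}

\end{document}
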